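\documentclass[12pt]{amsart}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\field}{{\bf F}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\xx}{\mathfrak{x}}

\title[Klein four via quadratic invariants]
{Quadratic invariants and the Noether numbers of the Klein four group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sezer and Shank describing the Noether
number, the Hilbert ideal and the field of invariants of each indecomposable
modular representation of the Klein four group. The infinite families are treated
together, by differentiating invariants down to degree two. The proof uses neither
machine computation nor Symonds' regularity theorem.
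\end{abstract}

\maketitle

\section*{Introduction}

The Klein four group is the smallest group with infinitely many indecomposable
modular representations. These have been classified, which makes the group a natural
test case for modular invariant theory. Sezer and Shank \cite{SS} determined the
Noether number of each one, together with minimal generators for the Hilbert
ideal and for the field of invariants. The purpose of this paper is to derive
their results from a single calculation with quadratic invariants.

We first fix notation. Throughout, $\field$ is a field of characteristic $2$ and
$G=\langle\sigma_1,\sigma_2\rangle$ is the Klein four group. For a finite
dimensional $\field G$-module $V$, let $S=\field[V]$ be the symmetric algebra on
$V^*$. The {\it Noether number} is the least $k$ such that the algebra $S^G$ is
generated in degrees at most $k$. The {\it Hilbert ideal} is $S^G_+S$, and a
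homogeneous invariant is {\it decomposable} if it lies in $(S^G_+)^2$. Put
$\Delta_i=\sigma_i-1$, so that the transfer is $\tr=\sum_{g\in G}g=\Delta_2\Delta_1$,
and put $N_G(f)=\prod_{g\in G}g(f)$. A monomial {\it appears} in a polynomial when
its coefficient there is not zero.

When $\field$ is algebraically closed, the non-trivial indecomposable modules are
(see \cite[Chapter~4]{benson}):
\begin{itemize}
\item the $2m$-dimensional modules $V_{m,\lambda}$, for $m\geq1$ and
$\lambda\in\field\cup\{\infty\}$;
\item the $(2m+1)$-dimensional Heller shifts $\Omega^{\pm m}(\field)$, for $m\geq1$;
\item the regular module $V_{reg}$.
\end{itemize}
The following holds for these modules over any $\field$.

\begin{maintheorem}[Sezer and Shank]
Let $V$ be one of the modules listed above.
\begin{enumerate}
\item[(a)] The Noether number of $V$ is
$$\begin{array}{ll}
3m-2\lfloor m/2\rfloor & \text{for $V_{m,\lambda}$ with $m>1$, $\lambda\notin\{0,1,\infty\}$,}\\
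3m-2\lceil m/2\rceil & \text{for $V_{m,\lambda}$ with $m>1$, $\lambda\in\{0,1,\infty\}$,}\\
m+1 & \text{for $\Omega^{-m}(\field)$,}\\
3m & \text{for $\Omega^{m}(\field)$ with $m>1$,}\\
2 & \text{for $V_{1,\lambda}$ with $\lambda\in\{0,1,\infty\}$,}\\
4 & \text{for the other $V_{1,\lambda}$, for $\Omega^1(\field)$ and for $V_{reg}$.}
\end{array}$$
\item[(b)] The Hilbert ideal is minimally generated by the invariants, of degree at most
four, given in Theorems~\ref{hilbert} and~\ref{regular}. It is a complete intersection
if and only if $V$ is not $V_{reg}$.
\item[(c)] The field of fractions of $S^G$ is generated by the $\dim V$ algebraically
independent invariants given in Theorems~\ref{fractions} and~\ref{regular}.
\end{enumerate}
\end{maintheorem}

The proof in \cite{SS} rests on showing that a certain transfer is indecomposable.
This is done by four separate arguments, which track monomials through $\Delta_1$ and
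$\Delta_2$ starting from the known vector invariants of ${\bf Z}/2$. Several small cases
are settled with Magma, and the upper bound on the Noether number is taken from
Symonds' regularity theorem \cite{symonds}. Elmer and Sezer \cite{ES} later extended the
complete intersection property to all modules without a free summand, with the
indecomposable case as input. We know of no other proof of the Main Theorem.

We keep the explicit invariants of \cite{SS}, the transfer used there, and the plan of
showing that one of its monomials cannot be factored. The simplification comes from two
changes. First, we read off the Hilbert ideal directly, using the higher derivatives
that Elmer and Sezer applied to Hilbert ideals in \cite{ES}. Second, we replace the
lead monomial of the transfer by a monomial which is only quadratic in the fixed
variables. Each factor is then linear in those variables, and differentiation reduces
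the question to degree two (three for $\Omega^2(\field)$). For the upper bound we adapt a method known for cyclic
groups: divide by norms and show that what remains is free in high degrees
\cite{AF,HK}. See \cite{symonds-cyclic} for the use of Koszul complexes in that setting
and \cite{elmer} for related results on elementary abelian groups. The supplementary
material in \cite{SS}, on SAGBI bases, presentations in small dimensions and the radical
of the transfer ideal, is not treated here.

The paper is arranged as follows. Section~\ref{prelim} puts the non-regular modules in
common coordinates and finds their quadratic invariants. Section~\ref{block} gives the
Hilbert ideals, section~\ref{noether} the Noether numbers and section~\ref{fields} the
fields of fractions. The regular module is dealt with in section~\ref{reg}.

\section{Preliminaries}\label{prelim}

An automorphism of $G$ carries $V_{m,\infty}$ to $V_{m,0}$, so we may assume
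$\lambda\in\field$. Until section~\ref{reg}, $V$ is one of the modules in the following
table, which also defines $n$, $K$ and $\ell$.
$$\begin{array}{l|c|c|c}
V & n & K & \ell\\ \hline
V_{m,\lambda},\ \lambda\notin\field_2 & m & \{1,\ldots,m\} & \lfloor m/2\rfloor\\
V_{m,\lambda},\ \lambda\in\field_2 & m & \{1,\ldots,m\} & \lceil m/2\rceil\\
\Omega^{-m}(\field) & m+1 & \{1,\ldots,m\} & m+1\\
\Omega^{m}(\field) & m & \{0,\ldots,m\} & 0
\end{array}$$
We have $S=R[y_1,\ldots,y_n]$, where $G$ fixes $R:=\field[x_k\mid k\in K]$ pointwise and
$$\Delta_1y_i=x_i,\qquad \Delta_2y_i=\lambda x_i+x_{i-1}.$$
Here $x_k:=0$ for $k\notin K$, and $\lambda:=0$ in the last two rows. These are the
coordinates of \cite{SS}, except that for $\Omega^m(\field)$ we have lowered the indices of
the $x_k$ by one and interchanged $\sigma_1$ and $\sigma_2$. Write $\mu:=\lambda^2+\lambda$,
let $\xx$ be the ideal of $S$ generated by the $x_k$, and abbreviate
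$y_1^{a_1}\cdots y_n^{a_n}$ to $y^a$.

\begin{lemma}[cf.\ \cite{ES}]\label{derive}
Let $\omega$ be a monomial in the $x_k$ and suppose that $\omega y^a$ appears in
$f\in S^G$. If $\binom{a_i}{r}$ is odd, then $\omega y_i^r$ appears in a homogeneous
invariant $f'$ with $\deg_{y_j}f'\leq\deg_{y_j}f$ for all $j$.
\end{lemma}

\begin{proof}
Introduce indeterminates $T_j$, fixed by $G$. The substitution $y_j\mapsto y_j+T_j$
commutes with $G$, so the coefficient of each $T^e$ in $f(x,y+T)$ is invariant. Choose
$e$ with $y^e=y^a/y_i^r$. The coefficient of $\omega y_i^rT^e$ in $f(x,y+T)$ is
$\binom{a_i}{r}$ times the coefficient of $\omega y^a$ in $f$. Take for $f'$ the
appropriate homogeneous component of the coefficient of $T^e$.
\end{proof}

For $1\leq i\leq\ell$, define
$$N_i:=y_i^2+\sum_{j=1}^n\left(x_{2i-1-j}+x_{2i-j}+\mu x_{2i+1-j}\right)y_j.$$

\begin{lemma}\label{quadratic}
$S^G_1=R_1$ and $S^G_2=R_2\oplus{\rm Span}_{\field}\{N_1,\ldots,N_\ell\}$.
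\end{lemma}

\begin{proof}
If $\sum\alpha_iy_i$ is invariant, then $\sum\alpha_ix_i=\sum\alpha_ix_{i-1}=0$. For each $i$,
either $i$ or $i-1$ belongs to $K$, so $\alpha_i=0$. This proves the first statement.
By Lemma~\ref{derive}, it also shows that no $y_iy_j$ with $i\neq j$ appears in an invariant.
It remains to decide when
$$f=\sum_{i=1}^n\alpha_iy_i^2+\sum_{i=1}^n\sum_{k\in K}c_{ik}y_ix_k$$
is invariant. Set $\alpha_i=c_{ik}=0$ for $i\in\{0,n+1\}$. Then
\begin{align*}
\Delta_1f&=\sum_{k\in K}\alpha_kx_k^2+\sum_{j,k\in K}c_{jk}x_jx_k,\\
(\Delta_2+\lambda\Delta_1)f&=\sum_{k\in K}(\mu\alpha_k+\alpha_{k+1})x_k^2
+\sum_{j,k\in K}c_{j+1,k}x_jx_k.
\end{align*}
Thus $f$ is invariant exactly when the matrices $(c_{jk})_{j,k\in K}$ and
$(c_{j+1,k})_{j,k\in K}$ are symmetric, with respective diagonal entries
$$\eta_{2k}:=\alpha_k\quad\text{and}\quad\eta_{2k+1}:=\mu\alpha_k+\alpha_{k+1}\qquad(k\in K).$$
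The two symmetries give $c_{j+1,k}=c_{k+1,j}=c_{j,k+1}$ whenever $j,k,k+1\in K$, so
$c_{ik}$ depends only on $i+k$. Conversely, this property implies both symmetries. Hence
$f$ is invariant if and only if
$$c_{ik}=\eta_{i+k}\qquad\text{for all $i\in K\cup(K+1)$ and $k\in K$.}$$
The equations with $1\leq i\leq n$ define the $c_{ik}$ in terms of the $\alpha_i$. Those with
$i=0$ or $i=n+1$, where present, are constraints on the $\alpha_i$.

For $\Omega^{-m}(\field)$ there are no constraints. For $\Omega^m(\field)$ they read
$\eta_0=\cdots=\eta_{2n+1}=0$, that is, every $\alpha_i$ vanishes. For $V_{m,\lambda}$ they read
$\eta_{n+2}=\cdots=\eta_{2n+1}=0$, that is, $\alpha_k=0$ for $2k\geq n+2$ and $\mu\alpha_k=0$ for
$2k=n+1$. In every case the constraints say that $\alpha_k=0$ for $k>\ell$. The solution
with $\alpha_i=1$ and all other $\alpha_k$ zero is $N_i$.
\end{proof}

\section{Block HSOPs}\label{block}

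For $i>\ell$ put $N_i:=N_G(y_i)$. Let $d_i:=\deg N_i$, which is $2$ for $i\leq\ell$ and $4$
for $i>\ell$. Then $N_i\equiv y_i^{d_i}\pmod{\xx}$ for all $i$. Define
$$\beta:=y_1^{d_1-1}\cdots y_n^{d_n-1},\qquad d:=\deg\beta=3n-2\ell.$$
In the terminology of \cite{SS}, $\mathcal H:=\{x_k\mid k\in K\}\cup\{N_1,\ldots,N_n\}$ is a block
hsop with top class $\beta$.

Let $B$ be the $R$-span of the monomials dividing $\beta$. It is $G$-stable, since $G$
does not raise the degree in any $y_i$. As $N_i-y_i^{d_i}$ has total degree less than
$d_i$ in the $y_j$, the products $N^a\gamma$, with $N^a=N_1^{a_1}\cdots N_n^{a_n}$ and
$\gamma$ dividing $\beta$, form an $R$-basis of $S$. Therefore
\begin{equation}\label{split}
S=\bigoplus_aN^aB\qquad\text{and}\qquad S^G=\bigoplus_aN^aB^G.
\end{equation}

\begin{lemma}\label{even}
Let $\omega$ be a monomial in the $x_k$ and suppose that $\omega y^a$ appears in an element
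of $B^G$.
\begin{enumerate}
\item[(i)] If $\deg\omega\leq1$, then every $a_i$ is even.
\item[(ii)] If $\omega=1$, then $a=0$. Thus $B^G_+\subseteq\xx$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{quadratic}, the elements of $B^G$ of degree at most two lie in $R$. If
$\deg\omega\leq1$ and $a_i$ is odd, then Lemma~\ref{derive} gives an element of $B^G$ of
degree at most two in which $\omega y_i$ appears, a contradiction. This proves (i), and shows
that $a_i\in\{0,2\}$. If $\omega=1$ and $a_i=2$, we get the same contradiction from
Lemma~\ref{derive} with $r=2$.
\end{proof}

\begin{theorem}\label{hilbert}
The Hilbert ideal of $V$ is $\xx+(y_1^{d_1},\ldots,y_n^{d_n})S$. It is a complete
intersection, minimally generated by $\mathcal H$.
\end{theorem}

\begin{proof}
By (\ref{split}) and Lemma~\ref{even}(ii), every element of $S^G_+$ lies in
$\xx+(N_1,\ldots,N_n)S$. This is the stated ideal, and its height is $\dim V=|\mathcal H|$.
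\end{proof}

\section{Noether Numbers}\label{noether}

\begin{theorem}\label{lower}
If $n\geq3$ or $V=\Omega^2(\field)$, then $\tr(\beta)$ is indecomposable.
\end{theorem}

\begin{theorem}\label{upper}
The $R$-module $B^G$ is generated in degrees at most $d$.
\end{theorem}

The proofs are in subsections~\ref{lower-proof} and~\ref{upper-proof}. Together the two
theorems give part (a) of the Main Theorem for the modules in the table.

\begin{corollary}
The Noether number of $V$ is $3n-2\ell$ if $n>1$, and $d_1$ if $n=1$.
\end{corollary}

\begin{proof}
By (\ref{split}) and Theorem~\ref{upper}, the Noether number is at most $\max(d,d_n)$.
This maximum is $d$ if $n>1$ and $d_1$ if $n=1$. The Noether number is at least $d_n$, since
$N_n$ is a minimal generator of the Hilbert ideal. This settles the case $n=1$, and also the
case $n=2$, $\ell\geq1$, where $d=d_n$. Theorem~\ref{lower} covers all other cases.
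\end{proof}

\subsection{The Proof of Theorem~\ref{lower}}\label{lower-proof}
Every exponent in $\beta$ is odd, so
$$\Delta_1\beta\equiv\sum_ix_i\frac{\beta}{y_i}\quad\text{and}\quad
\Delta_2\Bigl(\frac{\beta}{y_i}\Bigr)\equiv\sum_{j\neq i}(\lambda x_j+x_{j-1})\frac{\beta}{y_iy_j}
\pmod{\xx^2}.$$
Since $\Delta_2$ is $R$-linear and maps $S$ into $\xx$, it follows that
$$\tr(\beta)\equiv\sum_{i<j}(x_ix_{j-1}+x_{i-1}x_j)\frac{\beta}{y_iy_j}\pmod{\xx^3}.$$
In particular $M:=x_1^2\beta/(y_1y_2)$ appears in $\tr(\beta)$.

Let $\pi:S\to B$ be the projection given by (\ref{split}). It is $R$-linear with kernel
$(N_1,\ldots,N_n)S$. It fixes $y^a$ if $y^a$ divides $\beta$. Otherwise it sends $y^a$ into
$\xx$, because $y_i^{d_i}\equiv N_i\pmod{\xx}$.

Assume that $\tr(\beta)$, which lies in $B$, is decomposable. By (\ref{split}),
$\tr(\beta)=\pi(f)$, where $f$ is a sum of products of two elements of $B^G_+$. Each of these
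elements lies in $\xx$, so $f\in\xx^2$. Hence $\pi$ either fixes a given monomial of $f$ or sends
it into $\xx^3$, and so $M$ appears in $f$. Therefore
$$M=(x_1y^a)(x_1y^b),$$
where each factor appears in an element of $B^G$. By Lemma~\ref{even}(i), all $a_i$ and $b_i$ are
even. If $n\geq3$ this is a contradiction, since the exponent of $y_3$ in $M$ is odd.

Now let $V=\Omega^2(\field)$, so that $M=x_1^2y_1^2y_2^2$. Then $a_1=2$ or $b_1=2$, and by
Lemma~\ref{derive} the monomial $x_1y_1^2$ appears in a cubic $f'\in B^G$. By
Lemma~\ref{even},
$$f'=p_1y_1^2+p_2y_2^2+q_1y_1+q_2y_2+q_0$$
with $p_i\in R_1$ and $q_i\in R$. Apply the substitution $x_k\mapsto t^k$ $(k=0,1,2)$, denoted
by a bar. The terms involving the $q_i$ cancel in
$$0=\overline{\Delta_1f'}+t\,\overline{\Delta_2f'}=(t^2+t)\,\overline{p_1}+(t^4+t^3)\,\overline{p_2}.$$
Thus $t^2$ divides $\overline{p_1}$. So $x_1$ does not appear in $p_1$, a contradiction.
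\qed

\subsection{The Proof of Theorem~\ref{upper}}\label{upper-proof}
Extending scalars, we may take $\field$ to be algebraically closed. We use the standard fact that
a finite dimensional $\field G$-module $W$ is free if and only if $W^G=\tr W$. (If the elements
$\tr w_i$ form a basis of $W^G$, then the $w_i$ define a map from a free module to $W$ which is injective
on the socle. It is therefore a split injection, and a complement has no non-zero fixed points.)

Let $Y$ be the span of the $y_i$. For each $g\neq1$, the space $(g-1)Y$ has codimension at most
one in $R_1$: together with $x_0$ (if $g=\sigma_1$) or $x_n$ (otherwise) it spans $R_1$. So there is a
basis $\theta_0,\ldots,\theta_s$ of $R_1$ with $(g-1)Y+\field\theta_0=R_1$ for all $g\neq1$. Put
$$Q:=B/\theta_0B\cong S/(\theta_0,N_1,\ldots,N_n)S.$$
This is a free $\field[\theta_1,\ldots,\theta_s]$-module, with the divisors of $\beta$ as a basis. We claim
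that $Q_k$ is a free $\field G$-module for every $k>d$.

First consider large $k$. For $y\in Y$, expanding gives
$$\tr(y^3)=\prod_{g\neq1}(g-1)y\in R.$$
At a non-zero point of the hyperplane $\theta_0=0$ in $R_1^*$, none of the three spaces $(g-1)Y$
vanishes identically. Since $Y$ is not a union of three proper subspaces, some $\tr(y^3)$ is non-zero
at that point. (This is an instance of the known description of the zeros of the transfer ideal; see
\cite{SW}.) By the Nullstellensatz, $\theta_0$ and the $\tr(y^3)$ generate an ideal of finite codimension in
$R$. This ideal annihilates the finitely generated $R$-module $Q^G/\tr Q$, because
$\tr(y^3)q=\tr(y^3q)$ for $q\in Q^G$. Thus $Q_k^G=\tr Q_k$ for large $k$, and these $Q_k$ are free.

Next let $k>d$ and assume that $Q_j$ is free for all $j>k$. The Koszul complex of
$\theta_1,\ldots,\theta_s$ on $Q$ resolves $Q/(\theta_1,\ldots,\theta_s)Q$, which is zero in degrees
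above $d$. Its part of degree $k+s$ is therefore an exact sequence of $\field G$-modules
$$0\to Q_k\to Q_{k+1}^{\oplus s}\to Q_{k+2}^{\oplus\binom s2}\to\cdots\to Q_{k+s}\to0.$$
All terms after $Q_k$ are free, so the sequence splits. Hence $Q_k$ is projective, and so free. The
claim follows by descending induction.

Finally, let $f\in B^G_k$ with $k>d$. By the claim, the image of $f$ in $Q$ is a transfer. So
$f=\tr(f_1)+\theta_0f_2$ with $f_1\in B_k$ and $f_2\in B_{k-1}$, and $f_2$ is invariant because
$\theta_0f_2$ is. Since $B_k=R_1B_{k-1}$ and $\tr$ is $R$-linear, $f\in R_1B^G_{k-1}$.
\qed

\section{Fields of Fractions}\label{fields}

In \cite{SS} the localised rings of invariants are found using \cite{CC} and subduction. It is
enough to count the degree of a field extension. The next lemma is standard and holds for any $V$.

\begin{lemma}\label{galois}
Let $P$ be an algebra generated by $\dim V$ invariants, let $0\neq t\in P$, and let $r$ be the order
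of the image of $G$ in $GL(V)$. If $r$ elements span $S[t^{-1}]$ over $P[t^{-1}]$, then the
generators of $P$ are algebraically independent and $S^G[t^{-1}]=P[t^{-1}]$.
\end{lemma}

\begin{proof}
As $S[t^{-1}]$ is finite over $P[t^{-1}]$, the generators are algebraically independent and
$P[t^{-1}]$ is integrally closed. The field of fractions of $S$ has degree at most $r$ over that
of $P$, and degree exactly $r$ over that of $S^G$. So the last two fields coincide, and $S^G$, being
integral over $P[t^{-1}]$, is contained in it.
\end{proof}

Define
$$t_j:=\begin{vmatrix}y_1&y_2&y_j\\ \Delta_1y_1&\Delta_1y_2&\Delta_1y_j\\
\Delta_2y_1&\Delta_2y_2&\Delta_2y_j\end{vmatrix},\qquad
v_j:=\begin{vmatrix}y_1^2&y_1&y_j\\ (\Delta_1y_1)^2&\Delta_1y_1&\Delta_1y_j\\
(\Delta_2y_1)^2&\Delta_2y_1&\Delta_2y_j\end{vmatrix}.$$
These are invariant, since $\sigma_1$ and $\sigma_2$ each add a lower row to the top row. For $j>2$, the
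coefficient of $y_j$ in $t_j$ is $x_1^2+x_0x_2$. For $j>1$, the coefficient of $y_j$ in $v_j$ is
$\delta:=\prod_{g\neq1}(g-1)y_1$. This equals $x_0x_1(x_0+x_1)$ for $\Omega^m(\field)$ and $\mu x_1^3$
for $V_{m,\lambda}$. For $V_{2,\lambda}$ with $\lambda\in\field_2$, direct substitution shows that
$$w:=x_1y_2^2+x_1^2y_2+x_2(x_1+x_2)y_1$$
is invariant. Every module in the table falls under one of the following cases.

\begin{theorem}\label{fractions}
\begin{enumerate}
\item[(a)] If $\ell\geq2$, then
$$S^G[x_1^{-1}]=R[N_1,N_2,t_3,\ldots,t_n][x_1^{-1}].$$
\item[(b)] For $\Omega^m(\field)$, and for $V_{m,\lambda}$ with $\lambda\notin\field_2$,
$$S^G[\delta^{-1}]=R[N_G(y_1),v_2,\ldots,v_n][\delta^{-1}].$$
\item[(c)] Let $\lambda\in\field_2$. Then $S^G[x_1^{-1}]=R[N_1,w][x_1^{-1}]$ for $V_{2,\lambda}$, and
$S^G=R[N_1]$ for $V_{1,\lambda}$.
\end{enumerate}
In each case the $x_k$ and the listed invariants are algebraically independent.
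\end{theorem}

\begin{proof}
Let $A$ denote the ring on the right hand side; we apply Lemma~\ref{galois}. The action is faithful
except for $V_{1,\lambda}$ with $\lambda\in\field_2$. There $r=2$, and $1,y_1$ span $S$ over $A$.

In case (a) we have $x_0=0$, so the $t_j$ show that every $y_j$ lies in $A+Ay_1+Ay_2$. Then $N_1$ and
$N_2$ show that $y_1^2$ and $y_2^2$ lie there too. By induction on the degree in $y_1,y_2$, the elements
$1,y_1,y_2,y_1y_2$ span $S[x_1^{-1}]$ over $A$. The same argument applies to $V_{2,\lambda}$ in case (c),
with $w/x_1$ in place of $N_2$. In case (b), the $v_j$ give $S[\delta^{-1}]=A[y_1]$, and $N_G(y_1)$ shows
that this is spanned by $1,y_1,y_1^2,y_1^3$.
\end{proof}

These are the generators of \cite{SS}, except for $V_{2,\lambda}$ and $V_{3,\lambda}$ with
$\lambda\notin\field_2$, where (b) gives a different set of the same size.

\section{The Regular Representation}\label{reg}

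This ring of invariants is well known; see \cite{AM,SS}. We use the generators of \cite{SS} and a
linear version of the divide-by-$x$ argument of \cite{CSW}. Write $S=\field[x,y_1,y_2,z]$, where
$y_i=\Delta_iz$ and $x=\tr z$. The following polynomials are invariant:
\begin{gather*}
\nu_i:=y_i^2+xy_i,\qquad u:=y_1y_2+xz,\qquad N:=N_G(z),\\
h:=(u^2+\nu_1\nu_2)/x=y_1y_2(y_1+y_2)+x(z^2+y_1y_2).
\end{gather*}

\begin{theorem}\label{regular}
For $V_{reg}$ we have $S^G[x^{-1}]=\field[x,\nu_1,\nu_2,u][x^{-1}]$, and $S^G$ is spanned by
$1,u,h,uh$ over $H:=\field[x,\nu_1,\nu_2,N]$. The Hilbert ideal is minimally generated by
$x,\nu_1,\nu_2,u,N$, so it is not a complete intersection. The Noether number is $4$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{galois}, with spanning set $1,y_1,y_2,y_1y_2$. Comparing
degrees in $z$, we see that $x^4N$ is a monic quartic in $u$ over $\field[x^{\pm1},\nu_1,\nu_2]$. Hence
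$1,u,u^2,u^3$ span $S^G[x^{-1}]$ over $H[x^{-1}]$. Put $L:=H+Hu+Hh+Huh$. Since $u^2=\nu_1\nu_2+xh$, we
get $L[x^{-1}]=S^G[x^{-1}]$.

Modulo $x$, the invariants $\nu_1,\nu_2,N$ become the algebraically independent elements
$y_1^2,y_2^2,\overline N$, and $1,u,h,uh$ become
$$1,\qquad y_1y_2,\qquad y_2^2\cdot y_1+y_1^2\cdot y_2,\qquad y_1^2y_2^2\,(y_1+y_2).$$
These four are linearly independent over $\field[y_1^2,y_2^2,\overline N]$, because $1,y_1,y_2,y_1y_2$ are
and $y_1^2\neq y_2^2$. Thus $L\cap xS=xL$, and so $L=S^G$.

It follows that $S^G$ is generated in degrees at most four, and that the Hilbert ideal is
$(x,y_1^2,y_2^2,y_1y_2,z^4)S$. This ideal has five minimal generators, one of them of degree four, which
gives the remaining statements.
\end{proof}

\end{document}
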